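\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}

\title{On zero estimates and linear independence measures for Mahler values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the general theorem of V\"a\"an\"anen and Wu on linear forms in the values of two Mahler functions, and we prove their five explicit measures without machine computation. Their nineteen Hermite--Pad\'e determinants are replaced by zero estimates which are checked by hand. All five measures are obtained on a larger range of rational points, and four of the exponents at $1/b$ become smaller.
\end{abstract}

\section{Introduction and results}

Let $d\ge2$, and let $F,G\in\mathbb Q[[z]]$ converge for $|z|<\rho\le1$ and solve a Mahler system
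\begin{equation}\label{system}
\left\{\begin{aligned}
P(z)F(z^d)&=P_{10}(z)+P_{11}(z)F(z)+P_{12}(z)G(z),\\
P(z)G(z^d)&=P_{20}(z)+P_{21}(z)F(z)+P_{22}(z)G(z),
\end{aligned}\right.
\end{equation}
where $P,P_{ij}\in\mathbb Z[z]$ and $\Phi:=P\cdot(P_{11}P_{22}-P_{12}P_{21})\ne0$. Throughout, $\alpha=a/b$ is a rational number with $b\ge2$ and $0<|\alpha|<\rho$, and $\lambda$ is defined by $|a|=b^\lambda$. The linear independence exponent $\mu(\gamma_1,\gamma_2)$ of two real numbers is the infimum of those $\mu$ for which there are $C,H_0>0$ such that
\begin{equation}\label{measure}
|h_0+h_1\gamma_1+h_2\gamma_2|>CH^{-\mu},\qquad H=\max\{|h_1|,|h_2|,H_0\},
\end{equation}
for every non-zero $h=(h_0,h_1,h_2)\in\mathbb Z^3$.

Inequalities of this kind for Mahler values are now known in great generality \cite{AF}, and our concern is with small explicit exponents. V\"a\"an\"anen and Wu \cite{VW} proved a general theorem (Theorem \ref{general} below) which bounds $\mu(F(\alpha),G(\alpha))$ if certain determinants of Hermite--Pad\'e polynomials are non-zero. They deduced five explicit bounds by computing nineteen such determinants, with entries of degree up to about fifty. We prove both the general theorem and the five bounds, beginning with the statements of the latter. Here $\rho=1$, and each statement contains the theorem with the same number in \cite{VW}.

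\subsection{The Thue--Morse product and its square}
Let $T(z)=\prod_{j\ge0}(1-z^{2^j})$, so that $T(z)=(1-z)T(z^2)$.

\begin{theorem}\label{thue}
If $\lambda<4/13$, then $\mu(T(\alpha),T^2(\alpha))\le 11/(4-13\lambda)$.
\end{theorem}

The bound in \cite{VW} is $91/(32-104\lambda)$, for $\lambda<7/29$.

\subsection{The Stern series and the twisted Stern series}
Put $p(z)=1+z+z^2$, and define $A,B\in1+z\mathbb Z[[z]]$ by $A(z)=p(z)A(z^2)$ and $B(z)=2-p(z)B(z^2)$.

\begin{theorem}\label{stern}
If $\lambda<9/29$, then $\mu(A(\alpha),B(\alpha))\le 26/(9-29\lambda)$.
\end{theorem}

The bound in \cite{VW} is $\max\{\frac{130}{45-149\lambda},\frac{69}{25-89\lambda}\}$, for $\lambda<5/29$. It agrees with ours at $\lambda=0$.

\subsection{Two Lambert series}
Let $G_3(z)=\sum_{j\ge0}z^{3^j}/(1-z^{3^j})=z/(1-z)+G_3(z^3)$ and $F_3(z)=-G_3(-z)$.

\begin{theorem}\label{lambert}
If $\lambda<4/13$, then $\mu(G_3(\alpha),F_3(\alpha))\le 12/(4-13\lambda)$.
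\end{theorem}

The bound in \cite{VW} is $\max\{\frac{129}{37-119\lambda},\frac{83}{24-80\lambda},\frac{57}{17-59\lambda}\}$, for $\lambda<7/29$. Its middle term exceeds ours.

\subsection{The Rudin--Shapiro series}
Let $R(z)=\sum r_nz^n$, where $r_0=1$, $r_{2n}=r_n$, $r_{2n+1}=(-1)^nr_n$. Then $R(z)=R(z^2)+zR(-z^2)$.

\begin{theorem}\label{rudin}
If $\lambda<3/10$, then $\mu(R(\alpha),R(-\alpha))\le 9/(3-10\lambda)$.
\end{theorem}

The bound in \cite{VW} is $\max\{\frac{39}{12-40\lambda},\frac{47}{15-53\lambda}\}$, for $\lambda<3/13$.

\subsection{The Dilcher--Stolarsky function}
This function \cite{DS} is determined by $S(0)=1$ and $zS(z)=p(z)S(z^4)-S(z^{16})$.

\begin{theorem}\label{dilcher}
If $\lambda<28/93$, then $\mu(S(\alpha),S(\alpha^4))\le 176/(28-93\lambda)$.
\end{theorem}

The bound in \cite{VW} is $167/(25-93\lambda)$, for $\lambda<1/5$.

\medskip
To prove these five theorems we show that certain approximations do not exist. Such a zero estimate yields, by duality, three simultaneous approximations whose determinant is monic, so there is no determinant to compute. A second saving concerns the degrees. Iterating \eqref{system} costs a fixed amount of degree, and in \cite{VW} this cost is made relatively small by starting from large polynomials. In four of the five cases we instead reduce a zero estimate of arbitrarily large degree to a small fixed linear system, and the cost disappears in the limit.

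Several tools are borrowed. The iteration of approximations comes from \cite{AR,Bu,VW}, and Lemma \ref{basic} is Siegel's classical argument, in a form dual to \cite[Lemma 1]{VW}. The duality between the two kinds of Hermite--Pad\'e approximation is classical \cite{Ma}. Reduction modulo a prime was applied to Hankel determinants in \cite{APWW,BHWY}, and splitting a series by residue classes of exponents is standard for automatic sequences \cite{Ch}. Related criteria occur in \cite{VW2} for simultaneous approximation and in \cite{Ba} for a single function. No result of these papers is assumed.

Section 2 describes the approximations, and Section 3 turns them into measures. The general theorems follow in Section 4, and Theorems \ref{thue}--\ref{dilcher} in Section 5. Two small linear systems are solved in the Appendix.

\section{Simultaneous approximations}

Write $f=(1,F,G)^{\mathsf T}$. The degree of a polynomial matrix is the largest degree of its entries. System \eqref{system} reads $P(z)f(z^d)=\mathcal P(z)f(z)$, where $\mathcal P$ has first row $(P,0,0)$. We use it in the opposite direction, fixing a matrix $M$ over $\mathbb Z[z]$ with first row $(\pi,0,0)$ such that
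\begin{equation}\label{M}
\pi(z)f(z)=M(z)f(z^d),\qquad \det M(\alpha^{d^j})\ne0\quad(j\ge0).
\end{equation}
If $\Phi(\alpha^{d^j})\ne0$ for all $j$, one choice is $M=\adj\mathcal P$, with $\pi=P_{11}P_{22}-P_{12}P_{21}$. Let $M'$ be the lower right $2\times2$ block of $M$, and put $\kappa=\deg M/(d-1)$.

For a column $y\in\mathbb Z[z]^3$ with first entry $q$, set
\[
y_m=M_m(z)y(z^{d^m}),\qquad M_m(z)=M(z)M(z^d)\cdots M(z^{d^{m-1}}).
\]
By \eqref{M}, the first entry $q_m$ of $y_m$ satisfies
\begin{equation}\label{iterate}
q_m=q(z^{d^m})\prod_{j<m}\pi(z^{d^j}),\qquad q_mf-y_m=M_m(z)\,(qf-y)(z^{d^m}).
\end{equation}
We say that $y$ has \emph{type} $(t,n)$ if $qf-y=O(z^n)$ and $\deg y_m\le td^m$ for all large $m$. The value $t=\deg y+\kappa$ is always allowed.

Our zero estimates are statements of the form
\[
Z(k,n):\quad\text{no non-zero polynomial row $u=(u_0,u_1,u_2)$ of degree $<k$ satisfies $uf=O(z^n)$.}
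\]

\begin{lemma}\label{dual}
If $Z(k,n)$ holds, there are three columns of type $(n-k+\kappa,n)$ with non-zero determinant.
\end{lemma}

\begin{proof}
The $3k$ series $z^jf_i$ ($0\le j<k$, $0\le i\le2$) are linearly independent modulo $z^n$. Every linear functional on $\mathbb Q[z]/(z^n)$ has the form $g\mapsto[z^{n-1}]qg$ with $\deg q<n$, where $[z^j]$ extracts a coefficient. For each $i$, choose $q$ so that this functional is $1$ on $z^{k-1}f_i$ and $0$ on the other $3k-1$ series. The truncation $y$ of $qf$ modulo $z^n$ then has first entry $q$, and it equals $z^{n-k}$ times the $i$th unit vector plus terms of lower degree. The determinant of these three columns is monic. Now clear denominators.
\end{proof}

\section{Basic lemma}

Fix $\eta_1,\eta_2>0$. We also allow $\eta_1=0$ if $|\pi(0)|\le1$, and $\eta_2=0$ if the Euclidean operator norm $\|M'(0)\|$ is at most $1$.

\begin{lemma}\label{basic}
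Suppose that for each $\ell=1,\dots,L$ there are three columns with non-zero determinant, each having some type $(t,n)$ with
\[
t+\eta_1\le\theta_\ell,\qquad (1-\lambda)n-t-\eta_2\ge\nu_\ell>0.
\]
Then \eqref{measure} holds for $F(\alpha),G(\alpha)$ with
\begin{equation}\label{mu}
\mu=\max_{1\le\ell\le L}\frac{\theta_{\ell+1}}{\nu_\ell},\qquad \theta_{L+1}=d\theta_1.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Lambda=hf(\alpha)$. All constants below are independent of $h$ and $m$. We have
\[
\prod_{j<m}|\pi(\alpha^{d^j})|\ll\max\{1,|\pi(0)|\}^m\ll b^{\eta_1d^m},
\]
and likewise $\prod_{j<m}\|M'(\alpha^{d^j})\|\ll b^{\eta_2d^m}$. For large $m$ the determinant of the $\ell$th triple does not vanish at $\alpha^{d^m}$, so the three vectors $y_m(\alpha)$ are independent. One of them has $hy_m(\alpha)\ne0$, and the denominator of this rational number is at most $b^{td^m}$. Since the first entry of $qf-y$ is zero, \eqref{iterate} gives
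\[
b^{-td^m}\le\bigl|q_m(\alpha)\Lambda-h(q_mf-y_m)(\alpha)\bigr|\ll b^{\eta_1d^m}|\Lambda|+Hb^{(\eta_2-(1-\lambda)n)d^m}.
\]
Extend the parameters by $\theta_{j+L}=d\theta_j$ and $\nu_{j+L}=d\nu_j$. Then, for some $c$ and $j_0$,
\[
1\le cb^{\theta_j}|\Lambda|+cHb^{-\nu_j}\qquad(j\ge j_0).
\]
Take $H_0=b^{\nu_{j_0}}/(2c)$, and let $j>j_0$ be least with $b^{\nu_j}>2cH$. Then $b^{\theta_j}\le b^{\mu\nu_{j-1}}\le(2cH)^\mu$, whence $1/2<c(2cH)^\mu|\Lambda|$.
\end{proof}

\section{General theorems}

Say that a row $u\in\mathbb Z[z]^3$ has \emph{parameters} $(e,o)$ if $uf=O(z^o)$ and its iterates
\[
u^{[m]}=u(z^{d^m})\mathcal P(z^{d^{m-1}})\cdots\mathcal P(z)
\]
have degree at most $ed^m$ for large $m$. Fix $\delta_1,\delta_2>0$. We also allow $\delta_1=0$ if $(P_{ij}(0))_{1\le i,j\le2}$ is diagonal with entries in $\{0,\pm1\}$, and $\delta_2=0$ if $|P(0)|\le1$.

\begin{theorem}\label{general}
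Let $\Phi(\alpha^{d^j})\ne0$ for all $j\ge0$. For each $\ell=1,\dots,L$, let three rows with non-zero determinant and parameters $(e_{\ell i},o_{\ell i})$, $i=1,2,3$, be given. Put
\[
\theta_\ell=\max_{i\ne j}(e_{\ell i}+e_{\ell j})+2\delta_1,\qquad
\nu_\ell=\min_{i\ne j}\bigl((1-\lambda)o_{\ell i}-e_{\ell i}-e_{\ell j}\bigr)-\delta_1-\delta_2.
\]
If all $\nu_\ell$ are positive, then \eqref{measure} holds for $F(\alpha),G(\alpha)$ with the exponent \eqref{mu}.
\end{theorem}

In the notation of \cite{VW}, the choice $u=(C_k,A_k,B_k)$, $e=\bar e(k)+\tau/(d-1)$, $o=o(k)$ gives Theorem 6 of that paper, including its cases $\delta_i=0$. The ordering assumptions made there are not needed.

\begin{proof}
Take $M=\adj\mathcal P$. Let $u,u'$ be two rows of a triple, with parameters $(e,o)$ and $(e',o')$, and let $y=u\times u'$. Then $y_m=u^{[m]}\times u'^{[m]}$. Up to sign and order, the last two entries of $qf-y$ are those of $f\times y=(u'f)u-(uf)u'$. So $y$ has type $(e+e',\min\{o,o'\})$. The three cross products form the adjugate of the matrix of the triple, and hence have non-zero determinant. Apply Lemma \ref{basic} with $\eta_1=2\delta_1$ and $\eta_2=\delta_1+\delta_2$.
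\end{proof}

For the applications we use a version which requires no approximation polynomials.

\begin{theorem}\label{criterion}
Assume \eqref{M} and $Z(k_\ell,n_\ell)$ for $\ell=1,\dots,L$. Put
\[
\theta_\ell=n_\ell-k_\ell+\kappa,\qquad \nu_\ell=k_\ell-\kappa-\lambda n_\ell .
\]
If all $\nu_\ell$ are positive, then $\mu(F(\alpha),G(\alpha))$ is at most the number \eqref{mu}. If instead there are infinitely many $N$ such that $Z(k_\ell N,n_\ell N)$ holds for all $\ell$, the same is true with $\kappa$ replaced by $0$.
\end{theorem}

\begin{proof}
Combine Lemmas \ref{dual} and \ref{basic}, and let $\eta_1,\eta_2\to0$. For the second assertion, apply the first to the pairs $(k_\ell N,n_\ell N)$ and let $N\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{thue}--\ref{dilcher}}

In each example the defining equations give a matrix $M$ whose determinant has no zeros in $0<|z|<1$, so \eqref{M} holds. We may replace $f$ by $\Gamma f$, where $\Gamma$ is a matrix over $\mathbb Q(z)$ with first row $(1,0,0)$, regular and invertible in $|z|<1$. This affects neither the existence of such an $M$ nor the exponent at $\alpha$. It remains to prove zero estimates, for which we make three observations.

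\smallskip
(i) \emph{Sections.} Let $f(z)=K(z)f(z^N)$, where $K$ is a matrix of power series with $\det K\ne0$, and suppose that $u$ violates $Z(kN,nN)$. Write $uK=\sum_{0\le c<N}z^cv^{(c)}(z^N)$. The rows $v^{(c)}$, called the sections, are not all zero. In $uf=\sum_c z^c(v^{(c)}f)(z^N)$ no two summands share an exponent, so
\[
v^{(c)}f=O(z^n)\qquad(0\le c<N).
\]
If all sections are multiples of one row $v$ by polynomials of degree $<e$, then $uK=g(z)v(z^N)$ with a non-zero polynomial $g$ of degree $<eN$.

(ii) \emph{Reduction.} If $F,G\in\mathbb Z[[z]]$, it suffices to prove $Z(k,n)$ over $\mathbb F_2$, since $u$ may be scaled to have coprime integer coefficients. Over $\mathbb F_2$ we may use the variable $x=z/(1+z)$, because $u\mapsto(1+x)^{k-1}u(x/(1+x))$ preserves the bound on the degree and the order of $uf$.

(iii) \emph{Parity.} If $G(z)=F(-z)$, then $[z^j](u_1F+u_2G)=[z^j]\bigl(u_1(z)+(-1)^ju_2(-z)\bigr)F(z)$.

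\begin{proof}[Proof of Theorem \ref{thue}]
Put $x_j=z^{2^j}/(1+z^{2^j})$ and $x=x_0$. Then $U:=(1-z)T=\prod_{j\ge0}(1-2x_j)$, and
\[
U^2=\prod_j\bigl(1-4(x_j-x_j^2)\bigr)\equiv1-4x-4\sum_j(x_{j+1}-x_j^2)\pmod{16}.
\]
Modulo $2$ we have $x_j\equiv x^{2^j}$ and $(x_1-x_0^2)/2=z^3/((1+z^2)(1+z)^2)\equiv x^3+x^4$. We may therefore replace $T,T^2$ by the integral series
\[
F=\frac{1-U}2\equiv\sum_{j\ge0}x^{2^j},\qquad
G=\frac{1-U^2-4x}8+F+x+x^2\equiv\sum_{j\ge0}x^{3\cdot2^j}\pmod2 .
\]

Following (ii), we work in $\mathbb F_2[[x]]$. Let $N=2^m\ge2$ and $4\le k\le7$, and suppose that $u$ violates $Z(kN,(3k+1)N)$. We have
\begin{equation}\label{sigma}
F(x)=\sigma_1(x)+F(x^N),\qquad G(x)=\sigma_2(x)+G(x^N),
\end{equation}
with polynomials $\sigma_1,\sigma_2$ of degrees $N/2$ and $3N/2$. Thus $uK=(u_0+u_1\sigma_1+u_2\sigma_2,u_1,u_2)$, and every section $v$ satisfies
\begin{equation}\label{sys1}
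\deg v_0\le k+1,\qquad \deg v_1,\deg v_2<k,\qquad vf=O(x^{3k+1}).
\end{equation}
This system has exactly one non-zero solution (see the Appendix):
\[
\begin{array}{c|l|l|l}
k&v_0&v_1&v_2\\\hline
4&x+x^2+x^4+x^5&1&x^2\\
5&x+x^2+x^3+x^4+x^5&1+x^4&1\\
6&x^2+x^5+x^6+x^7&x+x^3+x^4+x^5&1+x+x^5\\
7&x+x^2+x^4+x^5+x^8&1+x^6&x^2+x^4
\end{array}
\]
By (i), there is a polynomial $g\ne0$ such that
\begin{equation}\label{u0}
u_0=g\cdot\bigl(v_0(x^N)+v_1(x^N)\sigma_1+v_2(x^N)\sigma_2\bigr).
\end{equation}
In each line of the table $\deg v_0\ge\max\{k,\deg v_1+1,\deg v_2+2\}$. Hence $\deg u_0\ge kN$, a contradiction. Theorem \ref{criterion} now gives the bound
\[
\max\Bigl\{\frac{11}{4-13\lambda},\frac{13}{5-16\lambda},\frac{15}{6-19\lambda},\frac{18}{7-22\lambda}\Bigr\}=\frac{11}{4-13\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{stern}]
The series $X=(pA-1)/2$ and $Y=(B/A-1-2z)/4$ vanish at $0$. The functional equations and $p(z^2)=p(z)p(-z)$ give
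\[
X(z)-X(z^2)=zA,\qquad Y(z)+Y(z^2)=-X/A.
\]
So $X,Y\in\mathbb Z[[z]]$, and modulo $2$ we have $pA\equiv1$, $X+X^2\equiv z/p$ and $Y+Y^2\equiv pX$. Replace $A,B$ by $G=pAY+zX$ and $F=G+X$. This is a polynomial change of basis with determinant $\pm p^2/8$. Then $G+G^2\equiv X+z^3/p$, so $F+G^2\equiv z^3/p$ and $G+F^2\equiv(z+z^3)/p$. In $\mathbb F_2[[x]]$, with $D=1+x^3$, these relations become
\begin{equation}\label{sternmod}
F(x)=G(x^2)+x^3/D,\qquad G(x)=F(x^2)+x/D.
\end{equation}

Let $N=4^m\ge4$, let $(k,n)$ be one of $(6,19)$, $(8,25)$, $(9,29)$, and suppose that $u$ violates $Z(kN,nN)$. Iterating \eqref{sternmod} gives \eqref{sigma}, where now each $D^{N/2}\sigma_i$ is a polynomial of degree at most $3N/2$. Thus $D(x^N)(u_0+u_1\sigma_1+u_2\sigma_2)$ is a polynomial of degree $<(k+3)N$. For every section $v$, therefore, $Dv_0,v_1,v_2$ are polynomials with
\begin{equation}\label{sys2}
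\deg Dv_0<k+3,\qquad \deg v_1,\deg v_2<k,\qquad vf=O(x^n).
\end{equation}
Every solution is a multiple of the following row by a polynomial of degree $<2$ (see the Appendix):
{\small
\[
\begin{array}{c|l|l|l}
k&Dv_0&v_1&v_2\\\hline
6&x+x^2+x^3+x^7&1+x^2+x^4&1\\
8&x^2+x^3+x^4+x^5+x^9&1+x^2+x^6&x^4+x^6\\
9&x+x^2+x^5+x^6+x^7+x^9+x^{11}&1+x+x^2+x^3+x^4+x^7+x^8&1+x^3+x^5+x^6+x^7
\end{array}
\]}%
Hence \eqref{u0} holds with $g\ne0$ and $\deg g<2N$. In each line $Dv_0$ is prime to $1+x+x^2$. At both roots of this factor of $D$, the function $v_0(x^N)$ has a pole of order $N$, while $\sigma_1,\sigma_2$ have poles of order at most $N/2$. Since $u_0$ is a polynomial, $(1+x+x^2)^N$ divides $g$, a contradiction. Theorem \ref{criterion} gives the bound
\[
\max\Bigl\{\frac{17}{6-19\lambda},\frac{20}{8-25\lambda},\frac{26}{9-29\lambda}\Bigr\}=\frac{26}{9-29\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lambert}]
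Take $F=G_3=\sum_{j\ge1}(1+\ord_3j)z^j$ and $G=F(-z)=-F_3$. We prove $Z(kN,nN)$ for $N=3^m$ and $(k,n)=(1,3),(2,6),(4,13)$. By (iii), it suffices to show that $w=\sum_{t<kN}w_tz^t$ is zero whenever $[z^j]wF=0$ for all $j\in[kN,nN)$ of one parity.

Fix $0\le c<N$ and put
\[
\xi_i=w_{c+iN},\qquad W_c=\sum_{i<k}\xi_i,\qquad \psi_c=\sum_{e=0}^m\ \sum_{t\equiv c\ (3^e)}w_t .
\]
Taking $j=c+sN$, we obtain $\psi_c+\sum_{i<k}\xi_i\ord_3(s-i)=0$ for all $s\in[k,n)$ of one parity. For $k=1$ this says that $\psi_c=0$. For $k=2$ it says that $\psi_c=0$ and one of $\xi_0,\xi_1$ is zero. For $k=4$ it says that
\[
-\psi_c=\xi_1=\xi_0+\xi_3=\xi_2=2\xi_1=\xi_0+2\xi_3\quad\text{or}\quad-\psi_c=\xi_2=\xi_1=2\xi_0+\xi_3=2\xi_2 .
\]
In every case $\psi_c=0$, and $W_c=0$ forces all $\xi_i$ to vanish. But
\[
0=\sum_{c<N}W_c\psi_c=\sum_{e=0}^m\ \sum_{c<3^e}\Bigl(\sum_{t\equiv c\ (3^e)}w_t\Bigr)^2\ge\sum_{c<N}W_c^2,
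\]
so $w=0$. Theorem \ref{criterion}, with the pairs $(2,6),(3,9),(4,13)$, gives the bound
\[
\max\Bigl\{\frac6{2-6\lambda},\frac9{3-9\lambda},\frac{12}{4-13\lambda}\Bigr\}=\frac{12}{4-13\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rudin}]
Take $F=R(z)$ and $G=R(-z)$. Let $N=2^m\ge2$ and $3\le k\le5$, and suppose that $u$ violates $Z(kN,(3k+1)N)$. In (i) we take $K=\operatorname{diag}(1,J)$, where
\[
J(z)=\begin{pmatrix}1&z\\1&-z\end{pmatrix}\begin{pmatrix}1&z^2\\1&-z^2\end{pmatrix}\cdots\begin{pmatrix}1&z^{N/2}\\1&-z^{N/2}\end{pmatrix},\qquad J(z)J(1/z)^{\mathsf T}=NI.
\]
The sections satisfy $\deg v_0<k$, $\deg v_1,\deg v_2\le k$ and $vf=O(z^{3k+1})$. By (iii), any such row satisfies
\[
\sum_{i=0}^kr_{s+i}\,[z^{k-i}]\bigl(v_1(z)+(-1)^{k+s}v_2(-z)\bigr)=0\qquad(0\le s\le2k).
\]
Writing $\pm$ for $\pm1$, we have
\[
(r_{2s+i})_{0\le s,i\le5}=\begin{pmatrix}
+&+&+&-&+&+\\ +&-&+&+&-&+\\ +&+&-&+&+&+\\ -&+&+&+&+&-\\ +&+&+&-&-&-\\ +&-&-&-&+&-
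\end{pmatrix}.
\]
In the first four columns, rows $1$--$4$ are orthogonal, and so are rows $2$--$5$. Row $1$ minus row $5$ is $(0,0,0,0,2,2)$, and row $4$ plus row $6$ is $(0,0,0,0,2,-2)$. Hence the leading minors of orders $4,5,6$ are non-zero. After the first row is deleted, the leading minors of orders $4,5$ are non-zero for the same reasons, and that of order $3$ equals $4$.

The equations with even $s$ therefore give $v_2(-z)=(-1)^{k+1}v_1(z)$. Those with odd $s$ then show that $v=0$ if $[z^k]v_1=0$. So the sections are constant multiples of one row $v$ with $\deg v_1=k$. By (i),
\[
Nu_1=g(z)\bigl(v_1(z^N)J_{11}(1/z)+v_2(z^N)J_{12}(1/z)\bigr),\qquad g\ne0.
\]
As $J_{11}(0)=1$ and $J_{12}(0)=0$, we get $\deg u_1\ge kN$, a contradiction. Theorem \ref{criterion} gives the bound
\[
\max\Bigl\{\frac9{3-10\lambda},\frac{11}{4-13\lambda},\frac{14}{5-16\lambda}\Bigr\}=\frac9{3-10\lambda}.\qedhere
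\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{dilcher}]
Take $F=S(z)$, $G=S(z^4)$ and $d=4$. The rows of $M$ are $(z,0,0)$, $(0,p,-1)$, $(0,z,0)$, so $\kappa=2/3$. The functional equation gives $S=1+z+z^3+z^4+z^5+O(z^{11})$. We prove $Z(7,21)$ and $Z(10,31)$.

Let $\deg u<k$ and $uf=O(z^n)$. Write $u_1=\sum\xi_jz^j$ and $w=pu_1+zu_2=\sum w_jz^j$. Then $\deg w\le k+1$, $w_0=\xi_0$ and $w_{k+1}=\xi_{k-1}$. Since $zuf=zu_0+wS(z^4)-u_1S(z^{16})$,
\[
w_j+w_{j-4}+w_{j-12}+w_{j-16}+w_{j-20}=\xi_{j-16}\qquad(k<j\le n).
\]
In both cases $j=16$ gives $w_4=0$. If $k=7$, the equations $j=8,\dots,15$ then give $w=0$. If $k=10$, the equations $j=28,\dots,31$ give $w_8=\dots=w_{11}=0$, and so $\xi_9=0$. Then $j=12,\dots,15$ and $j=25,26,27$ give $w=0$. Finally $\xi_{k-1}=0$, and $j=16,\dots,k+14$ give $u_1=0$. Hence $u=0$. The first part of Theorem \ref{criterion} gives the bound
\[
\max\Bigl\{\frac{65}{19-63\lambda},\frac{176}{28-93\lambda}\Bigr\}=\frac{176}{28-93\lambda}.\qedhere
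\]
\end{proof}

\section*{Appendix}

We solve \eqref{sys1} and \eqref{sys2} over $\mathbb F_2$. In both systems $v_0$ is determined by $v_1,v_2$. Write $v_1=\sum a_ix^{k-1-i}$ and $v_2=\sum b_ix^{k-1-i}$, with $a_i=b_i=0$ unless $0\le i<k$.

\subsection*{The linear system in Theorem \ref{thue}}
The coefficient of $x^{k-1+t}$ gives $\sum_j(a_{2^j-t}+b_{3\cdot2^j-t})=0$ for $3\le t\le2k+1$. The equations with $t\le9$ amount to
\[
(b_0,\dots,b_6)=(a_1+a_5,\ a_3,\ a_0+a_4,\ 0,\ a_0,\ a_1,\ a_1+a_2+a_5).
\]
The others then state that the first $2k-8$ of the following sums vanish:
\[
a_0+a_4+a_6,\quad a_3+a_5,\quad a_1+a_4+a_5,\quad a_3,\quad a_2,\quad a_1 .
\]
Since $a_i=b_i=0$ for $i\ge k$, the only non-zero solutions $a_0\dots a_{k-1}$ for $k=4,5,6,7$ are $0001$, $10001$, $111010$ and $1000001$, respectively.

\subsection*{The linear system in Theorem \ref{stern}}
By \eqref{sternmod}, the exponents below $29$ in the relevant series are as follows.
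\[
\begin{array}{l|l}
DF&2,3,5,12,14,15,17,20,23,24,26,27\\
DG&1,4,6,7,9,12,15,18,21,28\\
D^2F&2,3,6,8,12,14,18,24\\
D^2G&1,6,10,24,28
\end{array}
\]
The coefficients of $x^{k+3},x^{k+4},x^{k+5}$ in $D(v_1F+v_2G)$ vanish:
\begin{equation}\label{three}
\begin{aligned}
a_1+a_8+b_0+b_2+b_3+b_5+b_8&=0,\\
a_0+a_7+b_1+b_2+b_4+b_7&=0,\\
a_6+a_8+b_0+b_1+b_3+b_6&=0.
\end{aligned}
\end{equation}
So do the coefficients of $x^{k+6},\dots,x^{n-1}$ in $D^2(v_1F+v_2G)$. For $k=6,8,9$ these are the sums in the first two, three and four lines, respectively, of
\begin{gather*}
a_1+a_5+a_7+b_3,\quad a_0+a_4+a_6+b_2,\quad a_3+a_5+b_1,\quad a_2+a_4+a_8+b_0,\\
a_1+a_3+a_7,\quad a_0+a_2+a_6,\quad a_1+a_5,\\
a_0+a_4,\quad a_3,\quad a_2+a_8+b_8,\quad a_1+a_7+b_7,\\
a_0+a_6+b_6,\quad a_5+b_5,\quad a_4+b_4+b_8 .
\end{gather*}

For $k=6$ we get $a_1=a_3=a_5$, $a_0=a_2$, $b_1=b_3=0$ and $b_0=b_2=a_0+a_4$. Then \eqref{three} gives $a_4=b_4=a_0$ and $b_5=a_1$. The solutions are spanned by the tabulated row $v$ and by $xv$.

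For $k=8,9$ the first three lines give
\begin{gather*}
a_3=b_7=0,\qquad a_4=a_0,\qquad a_5=a_7=b_1=b_3=a_1,\\
a_6=b_2=a_0+a_2,\qquad b_0=a_0+a_2+a_8,\qquad b_8=a_2+a_8 .
\end{gather*}
If $k=8$, then $a_2=0$, and \eqref{three} gives $b_4=b_5=b_6=0$. The solutions are again spanned by $v$ and $xv$. If $k=9$, the fourth line gives $b_6=a_2$, $b_5=a_1$ and $b_4=b_0$, and \eqref{three} becomes $a_1+a_2+a_8=a_0+a_8=a_2=0$. The only non-zero solution is the tabulated row.

\end{document}
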